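\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{a4wide}
\usepackage[colorlinks=true,linktoc=page]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\LARGE\bf Closed-form 10d axion wormholes in AdS space,\\[0.3cm]
with two boundaries and with one}\\
\vspace{1cm}
Claude. Autonomous unpublished manuscript\\
\vspace{1.2cm}
{\bf Abstract}
\end{center}

{\small The ten-dimensional AdS axion wormholes of Loges, Shiu and Van Riet are known only numerically. We construct closed-form axion wormholes of type IIB supergravity, with real metric and dilaton, that connect two copies of $\AdS_3\times S^3\times X$ for $X=T^4$ or K3. They can be made weakly coupled and weakly curved everywhere. One family is regular for every neck radius. The other lives in the D1-D5 background, where regular axion wormholes were thought not to exist, and is regular once the neck is larger than about $0.57$ AdS radii. On this family no worldsheet or D-brane instanton wrapped in $X$ loses its suppression, although a long string has a nucleation instability. For type IIB on $T^{1,1}$ we prove that every $\mathrm{O}(5)$-symmetric wormhole of the known truncation violates the positivity of $\Tr(F\pm{\star F})^2$, which had been observed numerically. Finally, we construct smooth quotients of the $\AdS_3$ and $\AdS_5$ wormholes that have a single boundary and the same violation. The puzzle therefore cannot be attributed to the presence of a second boundary.}

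\newpage
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Wormholes supported by axion flux~\cite{GS} are among the simplest candidate saddles for topology change; see~\cite{review} for a review. They sit uneasily with AdS/CFT, where a connected geometry with two boundaries threatens factorization~\cite{MM,AOP}, and their role in the path integral is still debated~\cite{Witten,HKMW,MMM,DILY}. These questions are sharpest when both the 10d solution and the dual CFT are known.

Such examples are scarce. In $\AdS_5\times S^5$ the Giddings-Strominger (GS) wormhole has singular scalars~\cite{BCPVV}. Arkani-Hamed, Orgera and Polchinski proposed a regular one in $\AdS_3\times S^3\times T^4$~\cite{AOP}. Astesiano, Ruggeri, Trigiante and Van Riet objected to the Wick rotation used there, and concluded that the D1-D5 background has no regular axion wormholes~\cite{ARTV}. The wormholes in $\AdS_5\times S^5/\Z_k$~\cite{HTV} are regular in 5d, but they involve twisted sectors, which obstructs a simple lift. Other top-down AdS wormholes, which are not of GS type, can be found in~\cite{MM,MS,AG,AAG,BFHM}.

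The work closest to ours is that of Loges, Shiu and Van Riet~\cite{LSV}. They lifted flat space wormholes in closed form, and found AdS wormholes by a numerical shooting method in type IIB on $T^{1,1}$ and in massive type IIA on $S^3\times S^3$. Their numerical solutions on $T^{1,1}$ give a negative expectation value to a positive operator of the dual gauge theory, as had been seen for $S^5/\Z_k$ in~\cite{KRTV}. They suggested that this reflects a poorly understood dictionary for spaces with several boundaries.

A stricter test of control has since appeared. Maldacena, Maloney and McPeak conjectured an imaginary distance bound, according to which some effect invalidates the low-energy theory no later than at the imaginary field values that a wormhole requires~\cite{MMM}. They showed that worldsheet instantons become actionless on one of the wormholes of~\cite{AOP}. Chandra found actionless five-branes on flat space Calabi-Yau wormholes~\cite{Chandra}, as anticipated in~\cite{LM}.

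In this paper we go beyond~\cite{LSV} in three ways. First, we give 10d AdS axion wormholes in terms of elementary functions, in backgrounds with known duals. One family overturns the negative conclusion of~\cite{ARTV}, which rested on the flat space form of the regularity condition. To our knowledge it is also the first string theory axion wormhole with spherical boundaries on which the wrapped instantons are shown to stay suppressed. Second, we turn the numerical positivity violation on $T^{1,1}$ into an inequality valid for all solutions. Third, we show that the violation persists on smooth solutions with one boundary.

Section~\ref{sec:GS} recalls the 3d wormhole and states its exact regularity condition. Section~\ref{sec:lift} presents and verifies the 10d solutions and studies probe branes on them. Positivity is the subject of section~\ref{sec:BPS}, and the one-boundary solutions are constructed in section~\ref{sec:one}. Section~\ref{sec:conclusion} summarizes the results and their limitations. Appendix~\ref{app:eom} fixes conventions, and appendix~\ref{app:M} gives an 11d version of the construction for any Calabi-Yau threefold.

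\section{Regular wormholes in \texorpdfstring{$\AdS_3$}{AdS3}}
\label{sec:GS}

Consider 3d gravity with unit AdS radius, coupled to moduli:
\begin{equation}\label{eq:3daction}
I=-\frac{1}{2\kappa_3^2}\int\Big({\star(\mathcal{R}+2)}-\frac12G_{ij}\,\dd\varphi^i\wedge{\star\dd\varphi^j}\Big)\,.
\end{equation}
The axion directions of $G_{ij}$ are time-like. If the scalars follow a time-like geodesic with proper time $\tau$, the field equations become
\begin{equation}\label{eq:3deom}
R_{\alpha\beta}=-2g_{\alpha\beta}-\tfrac12\partial_\alpha\tau\,\partial_\beta\tau\,,\qquad \Box\tau=0\,.
\end{equation}
Their wormhole solution is well known~\cite{GuS,AOP,LS,HKMW}. For neck radius $q_0>0$ and $r\in\R$ we write it as
\begin{equation}\label{eq:3dsol}
\begin{aligned}
\dd s_3^2&=\dd r^2+q^2\,\dd\Omega_2^2\,,\qquad q^2=q_0^2\cosh^2r+(1+q_0^2)\sinh^2r\,,\\
\tau&=2\arctan\!\Big(\sqrt{1+q_0^{-2}}\,\tanh r\Big)\,.
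\end{aligned}
\end{equation}
With $k=q_0\sqrt{1+q_0^2}$, differentiation gives
\begin{equation}
q^2\tau'=2k\,,\qquad (q^2)''=2+4q^2\,,\qquad \frac{q''}{q}=1+\frac{k^2}{q^4}\,.
\end{equation}
These are the scalar, angular and radial equations in~\eqref{eq:3deom}. Between the neck and either boundary the scalars cover the distance
\begin{equation}\label{eq:tauinf}
\tau_\infty=2\arctan\sqrt{1+q_0^{-2}}\,,
\end{equation}
which decreases from $\pi$ to $\pi/2$ as $q_0$ grows from $0$ to $\infty$.

The scalars are regular if the target space contains a time-like geodesic longer than $2\tau_\infty$~\cite{AOP}. For decoupled pairs with metric $\sum_i(\dd\phi_i^2-e^{\beta_i\phi_i}\dd\chi_i^2)$ the maximal length is $2\pi(\sum_i\beta_i^{-2})^{1/2}$, so the condition is
\begin{equation}\label{eq:reg}
\sum_i\frac{1}{\beta_i^2}>\Big(\frac{\tau_\infty}{\pi}\Big)^2\,.
\end{equation}
The right-hand side runs from $1$ down to $1/4$.

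For the D1-D5 background, reference~\cite{ARTV} found two pairs with $\beta_i=2$, so that the sum is $1/2$. Its equation (3.18) then requires the sum to exceed $1$. This is the $q_0\to0$ limit of~\eqref{eq:reg}, which is sufficient but not necessary. That the condition weakens in AdS is noted in~\cite{AOP,LSV}, and here it changes the outcome: since $1/2>1/4$, large wormholes are regular. We now confirm this directly in ten dimensions, without relying on any truncation.

\section{Lifting \texorpdfstring{$\AdS_3$}{AdS3} wormholes}
\label{sec:lift}

\subsection{The solutions}

Let $X$ be $T^4$ or K3 with a hyperk\"ahler metric $g^X$. Its three K\"ahler forms $J_a$ are parallel and self-dual, and obey $J_a\wedge J_b=2\delta_{ab}\vol_X$. Using~\eqref{eq:3dsol}, define
\begin{equation}\label{eq:6d}
\dd s_6^2=\ell^2\big(\dd s_3^2+\dd\Omega_3^2\big)\,,\qquad G=2\ell^2\big(\vol_{S^3}+i\,\vol_3\big)\,,
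\end{equation}
where $\vol_3$ and $\vol_{S^3}$ are the volume forms of $\dd s_3^2$ and $\dd\Omega_3^2$. The form $G$ is closed and satisfies $\star_6G=iG$. Its factor of $i$ is the usual one for an electric flux in Euclidean signature, and is already present in the vacuum.

There are two families, labelled by the number $n$ of K\"ahler forms that carry an axion. In Einstein frame, the $n=1$ family is
\begin{equation}\label{eq:sol1}
\boxed{\;\begin{aligned}
\dd s_{10}^2&=\sqrt{\cos t}\;\dd s_6^2+\frac{\dd s_X^2}{\sqrt{\cos t}}\,,\qquad e^\Phi=g_s\cos t\,,\qquad t=\frac{\tau}{\sqrt2}\,,\\
F_3&=g_s^{-1/2}\big(G+i\,\dd(\tan t)\wedge J_1\big)\,,\qquad H_3=F_1=F_5=0\,,
\end{aligned}\;}
\end{equation}
and the $n=2$ family is
\begin{equation}\label{eq:sol2}
\boxed{\;\begin{aligned}
\dd s_{10}^2&=\cos t\;\dd s_6^2+\frac{\dd s_X^2}{\cos t}\,,\qquad e^\Phi=g_s\,,\qquad C_0=0\,,\qquad t=\frac{\tau}{2}\,,\\
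C_2&=ig_s^{-1/2}\tan t\;J_1\,,\qquad B_2=ig_s^{1/2}\tan t\;J_2\,,\qquad F_5=G\wedge J_3\,.
\end{aligned}\;}
\end{equation}
In both cases $t=\tau/\sqrt{2n}$. It tends to constants $\pm t_\infty$ as $r\to\pm\infty$, so each end is asymptotic to $\AdS_3\times S^3\times X$. For $n=1$ this is the D1-D5 vacuum. For $n=2$ it is the vacuum of D3-branes wrapped on a curve dual to $J_3$, which is U-dual to the D1-D5 system~\cite{Dijkgraaf,SW}. The axions are imaginary, so their Hodge-dual seven-form fluxes are real.

All fields are smooth and bounded relative to the vacuum if and only if $t_\infty<\pi/2$. By~\eqref{eq:tauinf} this means
\begin{equation}\label{eq:threshold}
n=1:\quad q_0>\Big(\tan^2\frac{\pi}{2\sqrt2}-1\Big)^{-1/2}\approx0.57\,,\qquad\qquad n=2:\quad q_0>0\,.
\end{equation}
For $n=2$ the warp factor is simply $\cos t=q_0\cosh r/q$.

On the torus we may take
\begin{equation}\label{eq:Js}
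J_1=\lambda(\dd x^{14}+\dd x^{23})\,,\qquad J_2=\lambda(\dd x^{13}+\dd x^{42})\,,\qquad J_3=\lambda(\dd x^{12}+\dd x^{34})\,.
\end{equation}
The $n=1$ wormhole then carries the charges of two Euclidean D1-branes, and lies in the truncation of~\cite{ARTV}. The $n=2$ wormhole carries those of two D1-branes and two fundamental strings. It has four pairs with $\beta_i=2$, like the four D2-branes in the flat space solution of~\cite{LSV}. The idea of combining several pairs on $T^4$ goes back to~\cite{AOP}. Supporting the vacuum with $F_5$ allows all four axions to be components of two-form potentials, so the metric is not Wick rotated.

\subsection{The equations of motion}
\label{sec:check}

We check the equations of appendix~\ref{app:eom} for both families together. Indices $\mu,\nu$ refer to the metric $g^{(6)}$ of~\eqref{eq:6d}, and $i,j$ to $X$. Write
\begin{equation}
\dd s_{10}^2=e^{2A}\dd s_6^2+e^{-2A}\dd s_X^2\,,\qquad A=\frac n4\log\cos t\,,\qquad w\equiv\frac{e^\Phi}{g_s}=(\cos t)^{2-n}\,,
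\end{equation}
and let $\Xi=\sec^2t\;g_{(6)}^{\mu\nu}\partial_\mu t\,\partial_\nu t$. Since $t$ is harmonic, $\Box_6\log\cos t=-\Xi$.

\paragraph{Curvature.} For Ricci-flat $X$, a metric of this form has
\begin{equation}
R_{\mu\nu}=R^{(6)}_{\mu\nu}-g^{(6)}_{\mu\nu}\Box_6A-8\,\partial_\mu A\,\partial_\nu A\,,\qquad R_{ij}=e^{-4A}g^X_{ij}\,\Box_6A\,,\qquad R_{\mu i}=0\,.
\end{equation}
Therefore
\begin{equation}\label{eq:ricci}
\begin{aligned}
2R_{\mu\nu}&=2R^{(6)}_{\mu\nu}+\frac n2\,\Xi\,g^{(6)}_{\mu\nu}-n^2\tan^2t\;\partial_\mu t\,\partial_\nu t\,,\\
2R_{ij}&=-\frac n2\,e^{-4A}\,\Xi\,g^X_{ij}\,.
\end{aligned}
\end{equation}

\paragraph{Axion fluxes.} Once the powers of $g_s$ are removed, there are $n$ field strengths $K_a=i\sec^2t\,\dd t\wedge J_a$. Each enters the equations with weight $w$, which equals $1$ for $n=2$. Using $we^{4A}=\cos^2t$ and $J_{ik}J_{jl}\,g_X^{kl}=g^X_{ij}$, the 10d contractions are
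\begin{equation}\label{eq:contr}
wK^2_{\mu\nu}=-4\sec^2t\;\partial_\mu t\,\partial_\nu t\,,\qquad wK^2_{ij}=-2e^{-4A}\,\Xi\,g^X_{ij}\,,\qquad wK^2=-12e^{-2A}\,\Xi\,.
\end{equation}
Each $K_a$ thus contributes
\begin{equation}\label{eq:axionstress}
-2\sec^2t\;\partial_\mu t\,\partial_\nu t+\tfrac12\Xi\,g^{(6)}_{\mu\nu}\quad\text{to }2R_{\mu\nu}\,,\qquad
-\tfrac12e^{-4A}\,\Xi\,g^X_{ij}\quad\text{to }2R_{ij}\,.
\end{equation}

\paragraph{Background flux.} Contracted with $g^{(6)}$, the form $G$ has
\begin{equation}
\tfrac12G^2_{\mu\nu}\,\dd x^\mu\dd x^\nu=4\big(\dd\Omega_3^2-\dd s_3^2\big)\,,\qquad G^2=0\,.
\end{equation}
For $n=1$ it contributes $\frac12we^{-4A}G^2_{\mu\nu}=\frac12G^2_{\mu\nu}$ to $2R_{\mu\nu}$. There are no cross terms with $K_1$, because $K_1$ has two legs on $X$ and $G$ has none. For $n=2$ the warp factors cancel in $(F_5)^2_{\mu\nu}=6\cdot4\,G^2_{\mu\nu}$, and the contribution is again $\frac12G^2_{\mu\nu}$. In both cases the contribution to $R_{ij}$ is proportional to $G^2$ and vanishes. No flux sources $R_{\mu i}$.

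\paragraph{Einstein equations.} Comparing~\eqref{eq:ricci} with $n$ copies of~\eqref{eq:axionstress}, the $ij$ equations hold and $\Xi$ cancels from the $\mu\nu$ equations. The dilaton adds $(2-n)^2\tan^2t\,\partial_\mu t\,\partial_\nu t$. Since $n^2+(2-n)^2=2n$ for $n=1,2$, we are left with
\begin{equation}
2R^{(6)}_{\mu\nu}=\tfrac12G^2_{\mu\nu}+2n\big(\tan^2t-\sec^2t\big)\partial_\mu t\,\partial_\nu t=\tfrac12G^2_{\mu\nu}-\partial_\mu\tau\,\partial_\nu\tau\,.
\end{equation}
Along $S^3$ this is satisfied by the unit sphere, and along the other three directions it is~\eqref{eq:3deom}.

\paragraph{Dilaton equation.} We have $\Box_{10}\Phi=e^{-2A}\Box_6\Phi=-(2-n)e^{-2A}\Xi$. For $n=1$ this equals $\frac1{12}wK^2$ by~\eqref{eq:contr}, as required. For $n=2$ it vanishes, and the sources from $F_3$ and $H_3$ cancel each other.

\paragraph{Form equations.} Up to constant factors, $w\,{\star K_a}={\star_6\dd t}\wedge J_a$, which is closed because $t$ is harmonic. For $n=1$ we also have $w\,{\star G}={\star_6G}\wedge\vol_X$, which is closed, and all source terms vanish because $H_3=F_5=0$. For $n=2$ the form $F_5$ is closed and $\star F_5={\star_6G}\wedge J_3=iF_5$. The products $H_3\wedge F_3$, $H_3\wedge{\star F_3}$, $H_3\wedge F_5$ and $F_3\wedge F_5$ each contain $J_a\wedge J_b$ with $a\neq b$, and so vanish. This completes the verification.

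\subsection{Charges and parametric control}
\label{sec:control}

Fix $q_0$ in the range~\eqref{eq:threshold} and fix the shape of $X$, with $J_a\propto\lambda$ as in~\eqref{eq:Js}. Then $\cos t$ lies in $[\cos t_\infty,1]$, and the derivatives of $t$ and the curvature of $\dd s_3^2$ are bounded. Hence $e^\Phi\leq g_s$, and the string frame curvature is bounded everywhere by a constant times $g_s^{-1/2}(\ell^{-2}+\lambda^{-1})$. Taking $g_s$ small and then $\lambda$ and $\ell$ large puts the whole solution in the supergravity regime. This is the sense of control used in~\cite{LSV}.

Flux quantization is compatible with this limit. Choose $X$ so that each $J_a$ appearing in the solution is proportional to an integral class, as on the square torus. For $n=1$ the quantized fluxes are those of $F_3$ on $S^3$ and of $e^\Phi{\star F_3}$ on $S^3\times X$ and on $S^2\times S^3\times\Sigma$, where $\Sigma$ is a two-cycle of $X$. For $n=2$ they are those of $F_5$ on $S^3\times\Sigma$ and of $e^\Phi{\star F_3}$ and $e^{-\Phi}{\star H_3}$ on $S^2\times S^3\times\Sigma$. In string units and up to fixed constants, the three integers are
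\begin{equation}
\begin{aligned}
n=1&:\qquad \ell^2g_s^{-1/2}\,,\quad \ell^2\lambda^2g_s^{1/2}\,,\quad k\,\ell^4\lambda\,g_s^{1/2}\,,\\
n=2&:\qquad \ell^2\lambda\,,\quad k\,\ell^4\lambda\,g_s^{1/2}\,,\quad k\,\ell^4\lambda\,g_s^{-1/2}\,.
\end{aligned}
\end{equation}
Each line can be inverted for $(\ell,\lambda,g_s)$ at fixed $k$, and all entries grow with $\ell$. They can therefore be made integers, or even integers, by an arbitrarily small relative change of the parameters when $\ell$ is large.

\subsection{Probe branes}
\label{sec:probes}

Small curvature and weak coupling do not guarantee that instantons are suppressed, because an imaginary axion lowers the real part of their action~\cite{MMM,Chandra}. We can test this exactly at the probe level. Let $\hat J_a$ be the K\"ahler forms of the string frame metric on $X$ at the position of the brane, and put $s=\sin t$.

We use two elementary facts. The first is Wirtinger's inequality: the pull-back of $\hat J_a$ to a surface is bounded by the area form. The second is the identity
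\begin{equation}\label{eq:det}
\det(1+F)=(1\mp\Pf F)^2+2|F_\pm|^2\,,\qquad \Pf F=\tfrac12\big(|F_+|^2-|F_-|^2\big)\,,
\end{equation}
for a two-form in an orthonormal frame on $X$. Here $F_\pm$ are its (anti-)self-dual parts and $|F|^2=\sum_{i<j}F_{ij}^2$, so that $|\hat J_a|^2=2$. The identity is polynomial and holds for complex $F$ too.

\subsubsection*{Instantons for $n=1$}

Along $X$ the solution~\eqref{eq:sol1} has $C_2=ie^{-\Phi}s\,\hat J_1$. A Euclidean D$p$-brane in $X$ with real abelian worldvolume flux $F$ therefore has
\begin{equation}
\re S=T_p\,e^{-\Phi}\int\Big(\sqrt{\det(1+F)}\;\vol_{p+1}\pm s\,\hat J_1\wedge e^F\Big)\,.
\end{equation}
The second term is absent for $p=-1$. For $p=1$ it is at most $|s|$ times the first, by Wirtinger's inequality. The same is true for $p=3$, since $|\hat J_1\wedge F|\leq\sqrt2\,|F_+|\leq\sqrt{\det(1+F)}$ by~\eqref{eq:det}. Thus
\begin{equation}\label{eq:instbound}
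\re S\geq(1-\sin t_\infty)\,S_{\rm DBI}>0
\end{equation}
at every point of the wormhole, including the boundaries. Fundamental strings do not couple to $C_2$, and adding fundamental charge to a D1-brane only raises its tension. For non-abelian bound states, \eqref{eq:instbound} follows from the BPS bound, because the D1 charge paired with $\hat J_1$ is one component of the central charge.

This last argument appears for threefolds in~\cite{Chandra}, where it is evaded by branes whose worldvolume field contains the imaginary two-form. To examine such branes we pass to the S-dual frame. There the RR fields vanish and $B_2=is\hat J_1$ along $X$. Worldsheets obey the bound above, and D$(-1)$-branes have real positive action. The remaining D-branes have Lagrangian proportional to $\sqrt\Delta$, with $\Delta=\det(1+F+B_2)$. Recall that $(\re\sqrt z)^2=\frac12(|z|+\re z)$, which is at least $\re z$ and is non-decreasing in $\re z$ at fixed $\im z$.

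For a D1-brane, $\Delta=1+(f+is')^2$ with $f$ real and $|s'|\leq|s|$. Hence $\re\sqrt\Delta\geq\cos t$. For a D3-brane, let $f\hat J_1$ be the component of $F$ along $\hat J_1$ and let $P=\Pf F$. The lower sign in~\eqref{eq:det} gives
\begin{equation}\label{eq:Delta}
\Delta=\big(\cos^2t+P+2ifs\big)^2+2|F_-|^2\,.
\end{equation}
If $P\geq0$, dropping the last term shows that $\re\sqrt\Delta\geq\cos^2t+P$. If $P<0$, we use $2|F_-|^2\geq4f^2-4P$ to find
\begin{equation}
\re\Delta\geq(\cos^2t+P)^2-4P+4f^2\cos^2t\geq\cos^4t\,.
\end{equation}
In both cases $\re\sqrt\Delta\geq\cos^2t$. In particular $\Delta$ never meets $(-\infty,0]$, so the principal root is the one reached by continuation from the neck. All these instantons keep a fixed fraction of their bare action, which is large in the supergravity regime.

\subsubsection*{Instantons for $n=2$}

The second family does not pass this test. It has $C_2=ie^{-\Phi}s\hat J_1$ and $B_2=is\hat J_2$, so a D3-brane on $X$ with $F=f\hat J_1$ has action proportional to $1+f^2-s^2\pm2fs$. The minimum over $f$ is $\cos2t$. It vanishes at $\tau=\pi/2$, which is exactly the $\AdS_3$ imaginary distance bound of~\cite{MMM}, and every wormhole passes this point. The $n=2$ solutions therefore have the same status as the examples studied in~\cite{MMM,Chandra}.

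\subsubsection*{Long strings}

The $n=1$ wormholes also have $\tau_\infty>\pi/2$, so the imaginary distance bound predicts some other effect. One is provided by a brane that is extended in the non-compact directions. In the S-dual frame the 3d string frame metric is $L^2\dd s_3^2$ with $L^2=g_s^{-1/2}\ell^2$, and $H_3$ contains $2iL^2\vol_3$. Wrap a D5-brane on $X$ with $F=f\hat J_1$. By~\eqref{eq:Delta} it is a string of tension $T_D\propto\cos^2t+f^2+2ifs$. Bind it to $m$ fundamental strings of tension $T_F$ and place it on the $S^2$ at radius $r$. Its action is
\begin{equation}
S=4\pi L^2\Big(q^2\sqrt{m^2T_F^2+T_D^2}-2mT_F\int_0^rq^2\,\dd r\Big)\,.
\end{equation}
Since $2\int_0^rq^2\dd r=q^2+O(r)$, the coefficient of $4\pi L^2q^2$ at large $r$ is $T_D^2/(2mT_F)+O(m^{-3})$.

Now choose the flux so that $f=\cos t_\infty$ at the boundary, which can be done to any accuracy at large volume. Then $T_D^2$ has phase $2t_\infty$. Its real part is negative because $\pi/4<t_\infty<\pi/2$, and so $\re S\to-\infty$ for large enough $m$. This is a Seiberg-Witten instability~\cite{SW}, similar to the brane nucleation found on other top-down wormholes~\cite{MM,MS}. It depends only on the imaginary boundary value of the axion. Our solutions are therefore consistent with the conjecture of~\cite{MMM}, but the effect responsible is not a wrapped instanton. We have not determined its significance when the charge is fixed instead of the boundary value~\cite{Witten}.

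\section{BPS bound violation}
\label{sec:BPS}

\subsection{Type IIB on \texorpdfstring{$S^3\times X$}{S3 x X}}

The $n=1$ solution lies on the diagonal of the two axio-dilaton pairs in equation (3.16) of~\cite{ARTV}. On this diagonal the target space metric and our geodesic are
\begin{equation}
G_{ij}\,\dd\varphi^i\dd\varphi^j=\frac{8\,\dd z_+\dd z_-}{(z_++z_-)^2}\,,\qquad z_\pm=\sec t\pm\tan t\,.
\end{equation}
Up to a common constant, $z_\pm$ are the actions of a D1-instanton and of its anti-instanton on a $J_1$-holomorphic curve.

The D1-D5 CFT is a sigma model whose metric scales with the inverse 6d string coupling and whose $B$-field is induced by $C_2$~\cite{Dijkgraaf}. In that description its action is $z_+\Op_++z_-\Op_-$. Here $\Op_\pm$ are positive multiples of $\int|\partial\xi|^2$ and $\int|\bar\partial\xi|^2$, with $\xi$ the sigma model field. They are the 2d counterparts of $\Tr(F\pm{\star F})^2$.

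Varying~\eqref{eq:3daction} with respect to the boundary values, and using $z_\pm'=\pm z_\pm\,t'\sec t$, gives
\begin{equation}\label{eq:3dviolation}
\langle\Op_\pm\rangle=\frac{\partial I}{\partial z_\pm}=\frac{2\pi}{\kappa_3^2}\lim_{r\to\infty}q^2\cos^2t\;z_\mp'=\mp\frac{2\sqrt2\,\pi k}{\kappa_3^2}\,(1\mp\sin t_\infty)\,.
\end{equation}
Thus $\langle\Op_+\rangle<0$ on every regular $n=1$ wormhole. The ratio $\langle\Op_-+\Op_+\rangle/\langle\Op_--\Op_+\rangle$, which positivity requires to be at least $1$, equals $\sin t_\infty$. The same sine appears in the bottom-up weak gravity bound of~\cite{LinShiu}.

\subsection{Type IIB on \texorpdfstring{$T^{1,1}$}{T11}}
\label{sec:T11}

Here we have no closed form, but we do not need one. The consistent truncation used in~\cite{LSV}, taken from~\cite{CF}, has 5d Lagrangian $\mathcal{R}-\frac12G_{ij}\partial\varphi^i\partial\varphi^j-\V$ with
\begin{equation}
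\begin{aligned}
G_{ij}\,\dd\varphi^i\dd\varphi^j&=\dd\phi^2+e^{-4u-\phi}\dd b^2-e^{2\phi}\dd\chi^2-e^{-4u+\phi}(\dd c-\chi\,\dd b)^2\\
&\qquad+16\,\dd u^2+\tfrac83(\dd u+\dd v)^2\,,\\
\V&=2e^{-\frac83(4u+v)}\big(2e^{4u+4v}-12e^{6u+2v}+4\big)\,.
\end{aligned}
\end{equation}
Consider any smooth solution $\dd s_5^2=\dd r^2+q(r)^2\dd\Omega_4^2$ with $r$-dependent scalars and two AdS ends, and let $q_0=\min q$. We assume no reflection symmetry and allow arbitrary charges. The boundary conditions are those of~\cite{LSV}. The massive fields $u,v$ and their $r$-derivatives are $O(q^{-6})$, and each massless field has an expansion $\phi=\phi_\infty+\phi_4q^{-4}+\ldots$.

The dual is the Klebanov-Witten theory~\cite{KW}, which has two gauge groups. Let $\mathcal{E}_i=\langle\Tr F_i\wedge{\star F_i}\rangle$ and $\mathcal{Q}_i=\langle\Tr F_i\wedge F_i\rangle$. We use the dictionary of~\cite{LSV}, in its normalization:
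\begin{equation}\label{eq:dict}
\begin{aligned}
\mathcal{E}_1+\mathcal{E}_2&=\phi_4\,,&\qquad \mathcal{Q}_1+\mathcal{Q}_2&=-e^{\phi_\infty}\chi_4\,,\\
\mathcal{E}_1-\mathcal{E}_2&=e^{-\phi_\infty/2}b_4\,,& \mathcal{Q}_1-\mathcal{Q}_2&=-e^{\phi_\infty/2}(c_4-\chi_\infty b_4)\,.
\end{aligned}
\end{equation}
Positivity of $\Tr(F_i\pm{\star F_i})^2$ requires all four numbers $\mathcal{E}_i\pm\mathcal{Q}_i$ to be non-negative. We will show that on each boundary
\begin{equation}\label{eq:theorem}
\boxed{\;\sum_{i=1,2}(\mathcal{E}_i+\mathcal{Q}_i)(\mathcal{E}_i-\mathcal{Q}_i)\leq-\frac34\,q_0^6\,(1+q_0^2)\,,\;}
\end{equation}
so that at least one of them is negative.

The first step is to see that the vacuum is the global minimum of $\V$. With $x=e^{(4v-20u)/3}$ and $y=e^{-(32u+8v)/3}$,
\begin{equation}\label{eq:AMGM}
\V+12=24\Big(\frac x6+\frac y3+\frac12-x^{1/6}y^{1/3}\Big)\geq0\,,
\end{equation}
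by the weighted inequality between arithmetic and geometric means.

The second step is to find a monotonic quantity. With $\mathcal{K}=G_{ij}\varphi^{i\prime}\varphi^{j\prime}$, the Hamiltonian constraint and the angular Einstein equation read
\begin{equation}
24(q'^2-1)=q^2(\mathcal{K}-2\V)\,,\qquad qq''+3(q'^2-1)=-\tfrac13q^2\V\,.
\end{equation}
Define $M=24q^6(q'^2-1-q^2)$. The two equations give, respectively,
\begin{equation}\label{eq:M}
M=q^8\big[\mathcal{K}-2(\V+12)\big]\,,\qquad M'=-16q^7q'\,(\V+12)\,.
\end{equation}
Because $q$ grows without bound at both ends, it has critical points. Let $q_1\geq q_0$ be its value at the one nearest the boundary under consideration. At that point $M=-24q_1^6(1+q_1^2)$. Further out $q$ increases, so $M$ cannot increase, by~\eqref{eq:AMGM} and~\eqref{eq:M}. Hence
\begin{equation}\label{eq:Minf}
M_\infty\leq-24\,q_0^6(1+q_0^2)\,.
\end{equation}

The last step is to evaluate $M_\infty$ from the first formula in~\eqref{eq:M}. The potential and kinetic terms of $u,v$ contribute $O(q^{-4})$ and drop out. For the massless fields $q^4\phi'\to-4\phi_4$, and similarly for the others. Therefore
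\begin{equation}
\begin{aligned}
M_\infty&=16\Big[\phi_4^2+e^{-\phi_\infty}b_4^2-e^{2\phi_\infty}\chi_4^2-e^{\phi_\infty}(c_4-\chi_\infty b_4)^2\Big]\\
&=32\sum_{i=1,2}\big(\mathcal{E}_i^2-\mathcal{Q}_i^2\big)\,.
\end{aligned}
\end{equation}
Together with~\eqref{eq:Minf} this proves~\eqref{eq:theorem}. The result covers the two-parameter family scanned in~\cite{LSV}, and also any asymmetric solutions or further branches that may exist.

\section{Solutions with one boundary}
\label{sec:one}

In~\cite{LSV} the two mouths of a wormhole were glued, approximately, into the same asymptotic region. The net axion charge then vanishes and the positivity bounds hold, which suggested that the violation is tied to having two boundaries. There is another way to obtain one boundary, which is exact and keeps the charge. We take a free $\Z_2$ quotient that exchanges the ends, as was done for single-exterior black holes in~\cite{LoukoMarolf} and for wormholes of pure 3d gravity in~\cite{Yin}.

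On $\R\times S^{d-1}$ define
\begin{equation}
\sigma:\ (r,\vec x)\mapsto(-r,-\vec x)\,,\qquad \vec x\in S^{d-1}\subset\R^d\,.
\end{equation}
If $\R\times S^{d-1}$ is viewed as $S^d$ without its poles, $\sigma$ is the antipodal map. It acts freely, and for odd $d$ it preserves the orientation. The quotient is $\RP^d$ with one point removed, so it has a single end with cross-section $S^{d-1}$.

By itself $\sigma$ is not a symmetry, because the axions are odd in $r$. We combine it with an internal involution that reverses the forms on which the axions are expanded. The combined map still acts freely, even if the internal involution has fixed points.

The quotient must also be a spin manifold. An orientation-preserving isometric involution that preserves a spin structure lifts to spinors with square $\epsilon=\pm1$. If it acts freely and $\epsilon=+1$, the spin structure descends. The sign is multiplicative on products. It equals $(-1)^m$ if there is a fixed point at which $2m$ directions are reversed, because $(\gamma_1\cdots\gamma_{2m})^2=(-1)^m$. Since $\sigma$ is the restriction of $-1$ on $\R^{d+1}$,
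\begin{equation}\label{eq:eps}
\epsilon(\sigma)=+1\quad(d=3)\,,\qquad \epsilon(\sigma)=-1\quad(d=5)\,.
\end{equation}

\subsection{Type IIB on \texorpdfstring{$S^3\times T^4$}{S3 x T4}}

Take the square torus with its periodic spin structure, and define
\begin{equation}
\iota=\sigma\times\varrho\times j\,,\qquad \varrho=\mathrm{diag}(1,1,-1,-1)\ \text{on }S^3\subset\R^4\,,\qquad j=\mathrm{diag}(1,1,-1,-1)\ \text{on }T^4\,.
\end{equation}
By~\eqref{eq:Js}, $j$ reverses $J_1$ and $J_2$ and preserves $J_3$. Since $\sigma$ reverses $t$, the forms $\tan t\,J_1$ and $\tan t\,J_2$ are invariant. The metric and dilaton are even in $t$, and $G$ is invariant because $\sigma$ and $\varrho$ preserve orientations. Hence both~\eqref{eq:sol1} and~\eqref{eq:sol2} descend to smooth solutions on the quotient by $\iota$. The rotation $\varrho$ is included for the sake of the fermions: it gives $\epsilon(\iota)=(+1)(-1)(-1)=+1$.

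\subsection{Type IIB on \texorpdfstring{$T^{1,1}$}{T11}}

Here we use the one-parameter family with $\chi=0$ and constant $b$, found numerically in~\cite{LSV}, and we set $b=0$. The 5d metric and the fields $\phi,u,v$ are even about the neck, and $c$ is odd after a constant shift. The non-zero form fields are $C_2\propto ic\,\Phi_2$ and $F_5\propto(1-i\star)\vol_{T^{1,1}}$. The harmonic form $\Phi_2$ is proportional to the difference of the area forms on the base $S^2\times S^2$.

Describe $T^{1,1}$ as the link of the conifold $\sum_{a=1}^4\zeta_a^2=0$, and let $j$ be the isometry $\zeta_4\mapsto-\zeta_4$. It is holomorphic, so it preserves $\vol_{T^{1,1}}$. It exchanges the two spheres of the base, so it reverses $\Phi_2$. All fields are therefore invariant under $\iota=\sigma\times j$. The fixed locus of $j$ has real codimension two, so~\eqref{eq:eps} gives $\epsilon(\iota)=(-1)(-1)=+1$. The 10d quotient is smooth and spin, although $\RP^5$ is not spin.

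\subsection{Charges and one-point functions}

Twice any integral cycle of a quotient is the image of a cycle of its double cover. The quantized fluxes thus have integer periods if they are even on the wormhole, which can be arranged as in section~\ref{sec:control}.\footnote{We have not examined torsion refinements of flux quantization.} The local geometry is unchanged, and so are the bounds on the curvature and the string coupling.

The half $r>0$ of the wormhole embeds isometrically in the quotient. The boundary is therefore one ordinary copy of $S^2\times S^3\times T^4$ or $S^4\times T^{1,1}$, with no identifications, and it carries a net axion charge. No source is needed for this charge, because the internal two-cycle that defines it changes sign around the non-contractible loop of $\RP^d$.

Holographic one-point functions depend only on the expansion of the fields near the boundary. They are thus the same as at one end of the wormhole, and the violations~\eqref{eq:3dviolation} and~\eqref{eq:theorem} hold unchanged on the corresponding quotients. We have obtained smooth, weakly curved and weakly coupled 10d solutions that obey the boundary conditions of a single CFT and assign a negative value to a positive operator.

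\section{Conclusion}
\label{sec:conclusion}

We have constructed AdS axion wormholes in ten dimensions in closed form and used them to sharpen the positivity puzzle. The results are as follows.
\begin{itemize}
\item Equations~\eqref{eq:sol1} and~\eqref{eq:sol2} are exact solutions of type IIB supergravity on $S^3\times T^4$ and $S^3\times\mathrm{K3}$, with known duals and with arbitrarily small curvature and coupling. The second is regular for all sizes. The first is regular above the threshold~\eqref{eq:threshold}, so the D1-D5 background does contain regular axion wormholes.
\item On the D1-D5 wormholes, worldsheet and D-brane instantons wrapped in $X$ stay suppressed all the way to the boundary. The breakdown predicted by the imaginary distance bound appears instead as an instability of a long string.
\item Every $\mathrm{O}(5)$-symmetric wormhole in the $T^{1,1}$ truncation violates operator positivity, by at least the amount~\eqref{eq:theorem}.
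\item The violation also occurs on smooth solutions with one boundary. These are in closed form for $\AdS_3$. For $\AdS_5$ their existence rests on the numerical solutions of~\cite{LSV}.
\end{itemize}
We have not found closed-form solutions in $\AdS_4$ or $\AdS_5$, and we have not studied fluctuations of the Kaluza-Klein modes. Nor do we claim that these saddles contribute to the path integral. If the one-boundary dictionary and the positivity bounds are correct, the quotients of section~\ref{sec:one} cannot dominate it. A rule that only removes geometries joining different boundaries would not exclude them. Possible explanations include the choice of integration contour~\cite{HKMW} and brane effects like those of section~\ref{sec:probes}, and explicit solutions should make it easier to decide between them.

\appendix

\section{Type IIB equations of motion}
\label{app:eom}

We use the Einstein frame normalizations of~\cite{LSV}. For a $p$-form, $F^2_{MN}=F_{MP\cdots Q}F_N{}^{P\cdots Q}$ and $F^2=g^{MN}F^2_{MN}$. With $C_0=0$, the dilaton and Einstein equations are
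\begin{equation}
\begin{aligned}
\Box\Phi&=\tfrac1{12}\big(e^\Phi F_3^2-e^{-\Phi}H_3^2\big)\,,\\
2R_{MN}&=\partial_M\Phi\,\partial_N\Phi+e^{\Phi}\Big(\tfrac12(F_3)^2_{MN}-\tfrac1{24}g_{MN}F_3^2\Big)\\
&\qquad+e^{-\Phi}\Big(\tfrac12(H_3)^2_{MN}-\tfrac1{24}g_{MN}H_3^2\Big)+\tfrac1{48}(F_5)^2_{MN}\,.
\end{aligned}
\end{equation}
The sources in the form equations and Bianchi identities are proportional to $H_3\wedge F_3$, $H_3\wedge{\star F_3}$, $H_3\wedge F_5$ and $F_3\wedge F_5$. When these vanish, the remaining conditions in Euclidean signature are
\begin{equation}
\dd H_3=\dd F_3=\dd F_5=0\,,\qquad \dd(e^{-\Phi}{\star H_3})=\dd(e^\Phi{\star F_3})=0\,,\qquad \star F_5=iF_5\,.
\end{equation}
The string frame metric is $e^{\Phi/2}g_{MN}$.

\section{M-theory on \texorpdfstring{$S^2\times\mathrm{CY}_3$}{S2 x CY3}}
\label{app:M}

The $n=2$ family has an analogue in the backgrounds dual to the CFTs of~\cite{MSW}. It uses the $\beta=1$ pair of the universal hypermultiplet, which gives flat space wormholes in~\cite{BCGRV,LSV}. Let $Y$ be any Calabi-Yau threefold, with K\"ahler form $J$ and holomorphic three-form $\Omega$ normalized by $(\re\Omega)_{ikl}(\re\Omega)_j{}^{kl}=4g^Y_{ij}$. With $t=\tau/2$ and a second unit two-sphere $\tilde S^2$, the solution is
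\begin{equation}
\begin{aligned}
\dd s_{11}^2&=(\cos t)^{4/3}\,\dd s_5^2+(\cos t)^{-2/3}\,\dd s_Y^2\,,\qquad \dd s_5^2=\ell^2\big(\dd s_3^2+\tfrac14\dd\tilde\Omega_2^2\big)\,,\\
G_4&=\tfrac{\ell}{2}\,\vol_{\tilde S^2}\wedge J+i\,\dd(\tan t)\wedge\re\Omega\,.
\end{aligned}
\end{equation}
It is regular for every $q_0>0$.

The check follows section~\ref{sec:check}. We have $G_4\wedge G_4=0$ because $J\wedge\Omega=0$. The form $\star G_4$ is a linear combination of $\vol_3\wedge J\wedge J$ and ${\star_5\dd t}\wedge\im\Omega$ with constant coefficients, so it is closed. The Einstein equation is $2R_{MN}=\frac16(G_4)^2_{MN}-\frac1{72}g_{MN}G_4^2$. With $\Xi$ now defined by the 5d metric, its left-hand side is
\begin{equation}
2R_{\mu\nu}=2R^{(5)}_{\mu\nu}+\tfrac43\Xi\,g^{(5)}_{\mu\nu}-4\tan^2t\;\partial_\mu t\,\partial_\nu t\,,\qquad 2R_{ij}=-\tfrac23\sec^2t\;\Xi\,g^Y_{ij}\,.
\end{equation}
The two terms of $G_4$ have no cross contractions. The axion term contributes $\frac43\Xi\,g^{(5)}_{\mu\nu}-4\sec^2t\,\partial_\mu t\,\partial_\nu t$ and $-\frac23\sec^2t\,\Xi\,g^Y_{ij}$. The magnetic term contributes $-4\,\dd s_3^2+2\,\dd\tilde\Omega_2^2$, and nothing along $Y$. The equations along $Y$ and $\tilde S^2$ are then satisfied, and the remaining ones reduce to~\eqref{eq:3deom} with $\tau=2t$.

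\begin{thebibliography}{99}
\small
\bibitem{GS} S.~B.~Giddings and A.~Strominger, ``Axion induced topology change in quantum gravity and string theory,'' Nucl.\ Phys.\ B {\bf 306} (1988) 890.
\bibitem{review} A.~Hebecker, T.~Mikhail and P.~Soler, ``Euclidean wormholes, baby universes, and their impact on particle physics and cosmology,'' arXiv:1807.00824.
\bibitem{MM} J.~Maldacena and L.~Maoz, ``Wormholes in AdS,'' arXiv:hep-th/0401024.
\bibitem{AOP} N.~Arkani-Hamed, J.~Orgera and J.~Polchinski, ``Euclidean wormholes in string theory,'' arXiv:0705.2768.
\bibitem{Witten} E.~Witten, ``Duality and axion wormholes,'' arXiv:2601.01587.
\bibitem{HKMW} J.~Held, M.~Kaplan, D.~Marolf and Z.~Wang, ``Axion wormholes and the AdS/CFT factorization problem,'' arXiv:2601.02507.
\bibitem{MMM} J.~Maldacena, A.~Maloney and B.~McPeak, ``Wormholes and the imaginary distance bound,'' arXiv:2605.05336.
\bibitem{DILY} G.~Di Ubaldo, L.~V.~Iliesiu, H.~W.~Lin and C.~Yan, ``Positivity of the gravitational path integral implies the axionic weak gravity conjecture,'' arXiv:2605.05305.
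\bibitem{BCPVV} E.~Bergshoeff, A.~Collinucci, A.~Ploegh, S.~Vandoren and T.~Van Riet, ``Non-extremal D-instantons and the AdS/CFT correspondence,'' arXiv:hep-th/0510048.
\bibitem{ARTV} D.~Astesiano, D.~Ruggeri, M.~Trigiante and T.~Van Riet, ``Instantons and no wormholes in $AdS_3\times S^3\times CY_2$,'' arXiv:2201.11694.
\bibitem{HTV} T.~Hertog, M.~Trigiante and T.~Van Riet, ``Axion wormholes in AdS compactifications,'' arXiv:1702.04622.
\bibitem{MS} D.~Marolf and J.~E.~Santos, ``AdS Euclidean wormholes,'' arXiv:2101.08875.
\bibitem{AG} D.~Astesiano and F.~F.~Gautason, ``Supersymmetric wormholes in string theory,'' arXiv:2309.02481.
\bibitem{AAG} A.~Anabal\'on, \'A.~Arboleya and A.~Guarino, ``Euclidean flows, solitons and wormholes in AdS from M-theory,'' arXiv:2312.13955.
\bibitem{BFHM} J.~M.~Begines, A.~F.~Faedo, C.~Hoyos and D.~Musso, ``Supergravity flows, wormholes and their pseudo-Hermitian holographic duals,'' arXiv:2605.16168.
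\bibitem{LSV} G.~J.~Loges, G.~Shiu and T.~Van Riet, ``A 10d construction of Euclidean axion wormholes in flat and AdS space,'' JHEP {\bf 06} (2023) 079, arXiv:2302.03688.
\bibitem{KRTV} S.~Katmadas, D.~Ruggeri, M.~Trigiante and T.~Van Riet, ``The holographic dual to supergravity instantons in $AdS_5\times S^5/\Z_k$,'' arXiv:1812.05986.
\bibitem{Chandra} A.~R.~Chandra, ``Actionless branes on axion wormholes,'' arXiv:2611.25026.
\bibitem{LM} D.~Licciardello and L.~Martucci, ``Non-invertible symmetries in the axiverse, and the imaginary wormholes,'' arXiv:2606.26004.
\bibitem{GuS} M.~Gutperle and W.~Sabra, ``Instantons and wormholes in Minkowski and (A)dS spaces,'' arXiv:hep-th/0206153.
\bibitem{LS} A.~Loveridge and H.-Y.~Sun, ``AdS$_3$ axion wormholes as stable contributions to the Euclidean gravitational path integral,'' arXiv:2504.10868.
\bibitem{Dijkgraaf} R.~Dijkgraaf, ``Instanton strings and hyperK\"ahler geometry,'' arXiv:hep-th/9810210.
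\bibitem{SW} N.~Seiberg and E.~Witten, ``The D1/D5 system and singular CFT,'' arXiv:hep-th/9903224.
\bibitem{LinShiu} P.~Lin and G.~Shiu, ``Wormhole fragmentation and the axion Weak Gravity Conjecture,'' arXiv:2609.32063.
\bibitem{CF} D.~Cassani and A.~F.~Faedo, ``A supersymmetric consistent truncation for conifold solutions,'' arXiv:1008.0883.
\bibitem{KW} I.~R.~Klebanov and E.~Witten, ``Superconformal field theory on threebranes at a Calabi-Yau singularity,'' arXiv:hep-th/9807080.
\bibitem{LoukoMarolf} J.~Louko and D.~Marolf, ``Single-exterior black holes and the AdS-CFT conjecture,'' arXiv:hep-th/9808081.
\bibitem{Yin} X.~Yin, ``On non-handlebody instantons in 3D gravity,'' arXiv:0711.2803.
\bibitem{MSW} J.~Maldacena, A.~Strominger and E.~Witten, ``Black hole entropy in M-theory,'' arXiv:hep-th/9711053.
\bibitem{BCGRV} E.~Bergshoeff, A.~Collinucci, U.~Gran, D.~Roest and S.~Vandoren, ``Non-extremal instantons and wormholes in string theory,'' arXiv:hep-th/0412183.
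\end{thebibliography}

\end{document}
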